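\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[The sharp Cheeger bound for CMC submanifolds]{The sharp lower bound for the Cheeger constant of conformally compact CMC submanifolds}
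\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y^{k+1}$ be a complete submanifold of hyperbolic space with mean curvature $|H|\le\alpha<k+1$. We show that its Cheeger constant is at least $k-\alpha^2/4$ if $\alpha\le2$, and at least $k+1-\alpha$ if $\alpha\ge2$. For every $k$ and $\alpha$ this bound is optimal, even among conformally compact immersed hypersurfaces of constant mean curvature $\alpha$. In particular, the upper bound of P\'erez-Ayala--Tyrrell is an equality for all such hypersurfaces only in the minimal case. We also find the optimal lower bound for the first $p$-Dirichlet eigenvalue under the condition $|H|\le\alpha$, for all $1<p<\infty$. The lower bounds extend to submanifolds of Poincar\'e--Einstein spaces with conformal infinity of non-negative Yamabe type, with a correction term that cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

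Let $M^{n+1}$ be the interior of a compact manifold with boundary, and let $x$ be a defining function for $\partial M$. A metric $g_+$ on $M$ is conformally compact if $x^2g_+$ extends to a metric on $\overline M$, and asymptotically hyperbolic (AH) if in addition its sectional curvatures tend to $-1$ at $\partial M$. It is Poincar\'e--Einstein (PE) if it is conformally compact and $\Ric_{g_+}=-ng_+$. An AH metric is weakly Poincar\'e--Einstein (WPE) if its normal form at $\partial M$ agrees through second order with that of a PE metric. The basic example is hyperbolic space $\HH^{n+1}$.

All submanifolds $Y^{k+1}$ in this paper are immersed, with $k\ge1$, and the mean curvature is the trace of the second fundamental form. As in \cite{PT1,PT2}, $Y$ is called conformally compact if it extends to an immersion of a compact manifold with boundary which meets $\partial M$ transversely along $\partial Y$. It is asymptotically CMC, with asymptotic mean curvature $C$, if moreover $|H|^2=C^2+O(x)$. Our examples will be $C^\infty$ up to the boundary.

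\subsection{Discussion of Main Results}

We study the invariants
\[
\Ch(Y)=\inf_{\Omega\Subset Y}\frac{A(\partial\Omega)}{V(\Omega)},\qquad
\lambda_{1,p}(Y)=\inf_{0\ne\phi\in C^\infty_c(Y)}\frac{\int_Y|\nabla\phi|^p}{\int_Y|\phi|^p}.
\]
By the coarea formula, $\lambda_{1,1}=\Ch$.

A Lee-eigenfunction is a positive solution of $\Delta u=(n+1)u$ on $M$ with $u-x^{-1}$ bounded for some defining function $x$. Suppose that
\begin{equation}\label{bulk}
g_+\text{ is WPE},\quad \Ric_{g_+}\ge-ng_+,\quad \partial M\text{ has non-negative Yamabe invariant}.
\end{equation}
Then there is a Lee-eigenfunction with $|\nabla u|\le u$ \cite{Lee,GQ}. For such $u$ put
\[
\beta^Y(u)=\sup_Y u^{-1}\tr_{TY^\perp}(\nabla^2u-ug_+),\qquad \hat\beta^Y=\inf_u\beta^Y(u).
\]
In $\HH^{n+1}$ the function $u=\cosh r$, where $r$ is the distance to a point, has $\beta^Y(u)=0$.

P\'erez-Ayala and Tyrrell \cite[Theorems 1.4 and 1.6]{PT2} proved
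\begin{equation}\label{old}
k-\alpha-\hat\beta^Y\ \le\ \Ch(Y)\ \le\ k\sqrt{1-\frac{C^2}{(k+1)^2}}.
\end{equation}
The lower bound holds for complete non-compact $Y$ with $|H|\le\alpha$, and the upper bound for asymptotically CMC $Y$. The corresponding estimate $p\lambda_{1,p}^{1/p}\ge k-\alpha$ in $\HH^{n+1}$ is due to Cheung--Leung \cite{CL} for $p=2$ and to Du--Mao \cite{DM} in general. Its version with $\hat\beta^Y$ is in \cite{PT1} for $p=2$ and in the recent work of P\'erez-Ayala \cite{P} for all $p$. These are the best earlier lower bounds known to us.

In hyperbolic space the two sides of \eqref{old} agree for minimal submanifolds. For $\alpha=C>0$ they differ, and for $k\le\alpha<k+1$ the lower bound is empty. We determine the optimal lower bound in the whole range $\alpha<k+1$. Horospheres show that there is no positive bound beyond it.

\subsubsection{Lower bounds}
Fix $k$. For $0\le\alpha<k+1$, $1\le p<\infty$ and $\frac1p+\frac1q=1$, define
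\begin{equation}\label{Ip}
D_\alpha(t)=k+1-t^2-\alpha\sqrt{1-t^2},\qquad
\I_p(\alpha)=\inf_\pi\frac{\int D_\alpha\,d\pi}{\|t\|_{L^q(\pi)}},
\end{equation}
where $\pi\neq\delta_0$ runs over the probability measures on $[0,1]$. We check in Section \ref{lower} that
\begin{equation}\label{explicit}
\I_1(\alpha)=\begin{cases}k-\alpha^2/4,&\alpha\le2,\\ k+1-\alpha,&\alpha\ge2,\end{cases}
\qquad
\I_p(\alpha)=\min_{0\le s<1}\frac{k-\alpha s+s^2}{\sqrt{1-s^2}}\quad(p\ge2),
\end{equation}
and that for $\alpha>0$ and all $p$,
\begin{equation}\label{compare}
\max(k-\alpha,0)<\I_1(\alpha)\le\I_p(\alpha)<k\sqrt{1-\frac{\alpha^2}{(k+1)^2}}.
\end{equation}

\begin{theorem}\label{A}
Let $Y^{k+1}$ be a complete non-compact submanifold with $|H|\le\alpha<k+1$ in a manifold satisfying \eqref{bulk}. Then
\[
\Ch(Y)\ge\I_1(\alpha)-\hat\beta^Y.
\]
If $0\le\hat\beta^Y<\I_1(\alpha)$, then also
$p\lambda_{1,p}(Y)^{1/p}\ge\big(1-\hat\beta^Y/\I_1(\alpha)\big)\I_p(\alpha)$ for $1<p<\infty$.
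In $\HH^{n+1}$, and in any complete simply connected manifold with sectional curvature at most $-1$, both estimates hold with $0$ in place of $\hat\beta^Y$.
\end{theorem}

The proof is short. It uses the test function $\log u$ of \cite{HMR,PT2}, together with the observation that the tangential and normal parts of its gradient cannot both be large.

\subsubsection{Examples showing that the bounds are optimal}
Equidistant hypersurfaces attain the upper bound in \eqref{old}, and one might expect every conformally compact CMC submanifold of hyperbolic space to do so. Our main result is that Theorem \ref{A} cannot be improved.

\begin{theorem}\label{B}
Let $k\ge1$, $0<\alpha<k+1$ and $\epsilon>0$. There is a connected conformally compact hypersurface $Y^{k+1}$ of $\HH^{k+2}$ with constant mean curvature $\alpha$ and
\[
\Ch(Y)<\I_1(\alpha)+\epsilon.
\]
\end{theorem}

Since $\HH^{k+2}$ is totally geodesic in $\HH^{n+1}$, this settles all codimensions. Together with \eqref{old} and Remark \ref{strict}, it gives the following.

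\begin{corollary}
A conformally compact submanifold $Y^{k+1}$ of $\HH^{n+1}$ with $|H|\equiv C\in(0,k+1)$ satisfies
\[
\I_1(C)<\Ch(Y)\le k\sqrt{1-\frac{C^2}{(k+1)^2}},
\]
and both bounds are optimal for every $C$ and all $n>k\geq 1$.
\end{corollary}

For surfaces with $|H|\equiv2h$, for instance, the optimal bounds are $1-h^2<\Ch(Y)\le\sqrt{1-h^2}$. The eigenvalue estimates in Theorem \ref{A} are optimal as well.

\begin{theorem}\label{Cthm}
Let $k\ge1$, $0<\alpha<k+1$, $0\le C\le\alpha$, $1<p<\infty$ and $\epsilon>0$. There is a connected conformally compact hypersurface $Y^{k+1}$ of $\HH^{k+2}$, with $|H|\le\alpha$ everywhere and $|H|=C$ outside a compact set, such that
\[
\lambda_{1,p}(Y)<\big(\I_p(\alpha)/p\big)^p+\epsilon.
\]
\end{theorem}

We do not know whether the hypersurfaces in these theorems can be chosen embedded, or whether those in Theorem \ref{Cthm} can be chosen with constant mean curvature everywhere.

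The constructions borrow several ideas. Small catenoidal necks act as point sources for the linearized equation, as in Kapouleas' doubling constructions \cite{Kap}. We pair nearly equidistributed boundary components of many building blocks, as Kahn--Markovic \cite{KM} do with pairs of pants. The attachment of ends by half-catenoids, with separate treatment of low and high spherical harmonics, follows the method of Fakhi--Pacard \cite{FP} and Mazzeo--Pacard \cite{MP}. We prove all the gluing statements that we use.

\subsection{Organization of the Paper}
Section \ref{prelim} describes catenoids and solves a linear problem with many point sources. Section \ref{lower} proves Theorem \ref{A}. In Section \ref{soft} we find a measure on the unit tangent bundle for which that proof is almost an equality, and we approximate it by hypersurfaces. This gives Theorem \ref{Cthm}. In Section \ref{exact} we make the mean curvature exactly constant by attaching ends, and prove Theorem \ref{B}. The appendix treats regularity at infinity.

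\section{Preliminaries}\label{prelim}

Throughout, $m=k+1$, $\HH=\HH^{m+1}$ and $h=\alpha/m<1$. Hypersurfaces of $\HH$ may be disconnected. They carry a unit normal $N$, and $HN$ is the mean curvature vector. Thus on a closed hypersurface $\Sigma$,
\begin{equation}\label{firstvar}
\int_\Sigma(H-\alpha)\langle X,N\rangle=-\int_\Sigma\big(\Div_{N^\perp}X+\alpha\langle X,N\rangle\big)
\end{equation}
for every vector field $X$ on $\HH$. Let $S\HH$ be the unit tangent bundle and $\omega\mapsto\bar\omega$ the flip $(o,N)\mapsto(o,-N)$. We write $[\Sigma]$ and $f[\Sigma]$ for the push-forwards to $S\HH$ of $dA$ and $f\,dA$ under the normal. A \emph{splitting} on $\Sigma$ is a pair of smooth positive functions with $f_+-f_-=H-\alpha$.

We fix a H\"older exponent $\gamma\in(0,1)$. The letter $d$ denotes a small length. Constants $K$ do not depend on $d$, and $o(1)$ refers to $d\to0$, uniformly over bounded data.

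\subsection{Rotation hypersurfaces}
Given $\omega\in S\HH$, choose coordinates $(\rho\theta,y)\in\R^m\times\R$, with $\theta\in\Sp^k$, in which $\omega=(0,\partial_y)$ and the metric is
\[
\frac{d\rho^2}{1+\rho^2}+(1+\rho^2)\,dy^2+\rho^2g_{\Sp^k}.
\]
It differs from the Euclidean metric by $O(\rho^2)$. Consider a rotation hypersurface (compare \cite{dCD}) whose generating curve has arclength $\ell$, and let $\kappa$ be its principal curvature along $\Sp^k$. The remaining principal curvature is $\partial_\rho(\rho\kappa)$, and
\begin{equation}\label{rot}
\rho'^2=1+\rho^2-\kappa^2\rho^2,\qquad y'=\frac{\kappa\rho}{1+\rho^2},\qquad \partial_\rho(\rho^m\kappa)=H\rho^k.
\end{equation}
So $H=mh$ exactly when $\kappa=h+a\rho^{-m}$ with $a$ constant. With $x=1/\rho$, the functions $(x,y,\theta)$ are smooth coordinates up to the sphere at infinity, and
\begin{equation}\label{end}
\frac{dy}{dx}=\pm\frac{\kappa}{(1+x^2)\sqrt{1+x^2-\kappa^2}},\qquad \kappa=h+ax^m.
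\end{equation}
Hence these ends are smooth and transverse at infinity.

Let $a\ne0$ be small and $\tau=|a|^{1/k}$. The \emph{catenoid} $\C(h,a)=\R_\ell\times\Sp^k$ is given by the even solution of
\begin{equation}\label{cat}
\rho'^2=1+\mu\rho^2-2ha\rho^{1-k}-(\tau/\rho)^{2k},\qquad \mu=1-h^2,
\end{equation}
with $y(0)=0$. Its waist $\{\ell=0\}$ has radius $\rho(0)=\tau(1+O(\tau))$, so $a\rho^{1-k}=O(\tau)$ everywhere. The normal points upward on $\{\ell>0\}$. The reflection $y\mapsto-y$ preserves the catenoid and its normal field.

\subsection{Hypersurfaces at scale $d$}
Let $Z$ be bounded in $C^{2,\gamma}$ on a fixed closed disc or annulus of $\R^m$. A hypersurface has \emph{profile} $Z$ there if, in coordinates as above and with the upward normal, it is parametrized by
\begin{equation}\label{profile}
z\mapsto\big(d\,(z+o(1)),\ d^2(Z(z)+o(1))\big),
\end{equation}
with errors measured in $C^{2,\gamma}$. Let $\Gamma$ be the radial fundamental solution on $\R^m$, so $\Gamma'=|\Sp^k|^{-1}|z|^{-k}$. We use three facts.
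\begin{enumerate}
\item[(P1)] A hypersurface with profile $Z$ has $H=\Delta Z+o(1)$ in $C^\gamma$.
\item[(P2)] If $U$ is bounded in $C^{2,\gamma}$, the normal graph of $d^2U$ over it has profile $Z+U$. Any affine function with bounded coefficients can be added to the profile by an isometry that is $O(d)$-close to the identity.
\item[(P3)] Let $a=\sigma d^m/|\Sp^k|$ with $\frac12\le|\sigma|\le2$, so that $\tau\simeq d^{1+1/k}$. After a translation of size $o(1)$ in $y$, the half $\{\ell\ge0\}$ of $\C(h,a)$ has profile $\sigma\Gamma+\frac h2|z|^2$ on each fixed annulus, where $z=\rho\theta/d$. Its part $\{|z|\le\eta\}$ has $1+o(1)$ times the area of a flat disc of radius $\eta d$, and $N=\partial_y+o(1)$ outside a fraction $o(1)$ of this area.
\end{enumerate}
After dilation by $d^{-1}$, the metric is Euclidean up to $O(d^2)$ and \eqref{profile} has slope $O(d)$. This gives (P1) and (P2). Since $\tau/d\to0$, (P3) follows from \eqref{rot} and \eqref{cat}.

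\subsection{A linear problem with many sources}\label{linear}
Let $\Sigma$ be a closed hypersurface with a splitting. Let $\Sigma_d$ be $\Sigma$ with its metric multiplied by $d^{-2}$. In this subsection all norms, integrals and Laplacians refer to $\Sigma_d$.

We use the following case of \cite[Theorem 2]{GL}. For large $J$, a closed connected Riemannian $m$-manifold with a smooth positive density can be partitioned into $J$ sets of equal measure, each contained in a ball of radius $K J^{-1/m}$ and containing a ball of radius $K^{-1}J^{-1/m}$, with $K$ independent of $J$. Apply this on each component to $f_+$ and to $f_-$. We obtain two partitions of $\Sigma_d$, into \emph{positive} and \emph{negative cells}. Every cell $Q_i$ has bounded diameter and contains a ball of a fixed radius $c'$. If $\sigma_i^0=\pm1$ is its sign, then $\int_{Q_i}f_\pm=1+o(1)$.

Let $o_i$ be the center of this ball. If a negative center is within $c'/8$ of a positive one, move it by $c'/4$. In coordinates centered at $(o_i,N(o_i))$, the hypersurface $\Sigma$ is a graph whose profile is a quadratic form $B_i$ with $\Delta B_i=H(o_i)$. For a fixed $c>0$, the discs $\{|z|\le3c\}$ about the $o_i$ are disjoint and lie in their cells.

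Fix a smooth radial $\psi\ge0$ on $\R^m$ with integral $1$ and support in $\{1<|z|<2\}$. Put $\psi_R=R^{-m}\psi(\cdot/R)$ and $G_R=\Gamma-\Gamma*\psi_R$. Then $\Delta G_R=\delta_0-\psi_R$. Moreover $G_R$ vanishes for $|z|\ge2R$, and $G_R-\Gamma$ is constant for $|z|\le R$. We write $\psi^i$ and $G^i$ for $\psi_c$ and $G_c$ transplanted to the disc about $o_i$.

\begin{lemma}\label{lin}
The following hold for small $d$.
\begin{enumerate}
\item Given $\epsilon>0$, there is a smooth $W^0$ with $\|W^0\|_{C^{2,\gamma}}\le K_\epsilon$ and
\[
\Big\|\Delta W^0-\Big(\alpha-H+\sum\sigma_i^0\psi^i\Big)\Big\|_{C^\gamma}\le\epsilon.
\]
\item There is a linear map $E\mapsto(W,(\sigma_i))$, continuous in the uniform norms, with
\[
\Delta W=E+\sum\sigma_i\psi^i,\qquad \|W\|_{C^{2,\gamma}}+\max|\sigma_i|\le K\|E\|_{C^\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $R$ and let $T$ be the operator with kernel $G_R(\dist(o,o'))$. Then $\Delta T=I-\mathcal R$, where the kernel of $\mathcal R$ is
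\[
\psi_R(\dist)-G_R'(\dist)\big(\Delta\dist-k/\dist\big).
\]
The second term is supported in $\{\dist\le2R\}$, and both it and its gradient are $o(1)\dist^{1-m}$.

Suppose $|F|\le1$ and $F$ has integral $o(1)$ over each cell of one of the partitions. The gradient of $\psi_R$, and hence its oscillation on a cell, is $O(R^{-m-1})$. Its support has volume $O(R^m)$. Therefore
\begin{equation}\label{rem}
\|\mathcal RF\|_{C^1}\le K/R+o(1),
\end{equation}
with $K$ independent of $R$. By Schauder estimates, $T:C^\gamma\to C^{2,\gamma}$ is bounded uniformly in $d$.

For (1), take $W^0=T(F_+-F_-)$ with $F_\pm=\sum_{\sigma_i^0=\pm1}\psi^i-f_\pm$, and take $R$ large in \eqref{rem}. For (2), put $\sigma_i=-\int_{Q_i}E$ for positive cells, $\sigma_i=0$ for negative cells, and $W=T(E+\sum\sigma_i\psi^i)$. For a large fixed $R$, this solves the equation up to an error whose $C^\gamma$ norm is at most $\frac12\|E\|_{C^0}$. A Neumann series removes the error.
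\end{proof}

\section{Lower Bounds: Proof of Theorem \ref{A}}\label{lower}

We first verify \eqref{explicit} and \eqref{compare}. With $s=\sqrt{1-t^2}$ we have $D_\alpha=k-\alpha s+s^2$. Its minimum on $[0,1]$ is the positive number displayed in \eqref{explicit}. This minimum equals $\I_1(\alpha)$, because an arbitrarily small mass at $t=1$ makes $\|t\|_{L^\infty(\pi)}=1$. Since $\|t\|_{L^q(\pi)}$ increases to $\|t\|_{L^\infty(\pi)}$ as $q\to\infty$, the constant $\I_p$ is nondecreasing in $p$ and
\begin{equation}\label{pto1}
\lim_{p\downarrow1}\I_p(\alpha)=\I_1(\alpha).
\end{equation}

The function $D_\alpha$ is convex in $t^2$, so $\int D_\alpha\,d\pi\ge D_\alpha(\|t\|_{L^2(\pi)})$. For $q\le2$ it therefore suffices to use Dirac masses in \eqref{Ip}, which gives the second formula in \eqref{explicit}. At $s=h$ the quotient in that formula equals $k\sqrt{1-h^2}$, and its logarithmic derivative is $h/(k(1-h^2))$, which is positive if $\alpha>0$. This gives \eqref{compare}.

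\begin{proof}[Proof of Theorem \ref{A}]
Let $u>0$ satisfy $|\nabla u|\le u$ and $\tr_{TY}\nabla^2u\ge(m-\beta)u$ along $Y$. A Lee-eigenfunction with the gradient estimate does so with $\beta=\beta^Y(u)$, since $\nabla^2u-ug_+$ is trace-free. In the simply connected case, $u=\cosh r$ does so with $\beta=0$, by Hessian comparison.

Let $t=|\nabla^Y\log u|$. The normal part of $\nabla\log u$ has length at most $\sqrt{1-t^2}$, and the mean curvature vector is normal. Hence
\begin{equation}\label{key}
\Delta_Y\log u=u^{-1}\tr_{TY}\nabla^2u+\langle \vec H,\nabla\log u\rangle-t^2\ge D_\alpha(t)-\beta.
\end{equation}
Let $\phi\in C_c^\infty(Y)$ with $\int|\phi|^p=1$, and let $\pi$ be the distribution of $t$ under $|\phi|^p\,dA$. Integration by parts and H\"older's inequality give
\begin{equation}\label{holder}
\int D_\alpha\,d\pi-\beta\le p\int_Yt\,|\phi|^{p-1}|\nabla\phi|\le p\,\|t\|_{L^q(\pi)}\|\nabla\phi\|_{L^p}.
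\end{equation}
For $p=1$ this gives $\Ch(Y)\ge\I_1(\alpha)-\beta$. If $0\le\beta<\I_1(\alpha)$, the left side is at least $(1-\beta/\I_1(\alpha))\int D_\alpha\,d\pi$, and \eqref{Ip} gives the bound on $\lambda_{1,p}$. Finally, take the infimum over $u$.
\end{proof}

\begin{remark}\label{strict}
Let $Y\subset\HH^{n+1}$ be conformally compact with $|H|\equiv\alpha>0$, and let $u=\cosh r$. Then $t<1$ on $Y$. As $1/u$ is a defining function, $-t^2$ tends to the asymptotic sectional curvature of $Y$, which is $-(1-h^2)$ by \cite[Proposition 1.8]{PT1}. So \eqref{holder} gives $\Ch(Y)\ge\I_1(\alpha)/\sup t>\I_1(\alpha)$.
\end{remark}

\begin{remark}
The term $\hat\beta^Y$ cannot be dropped. Let $Y=\HH^2/\Lambda$ be a pair of pants with three funnels attached. It is totally geodesic in the PE manifold $\HH^{n+1}/\Lambda$. Nayatani \cite{Na} showed that the conformal infinity carries a metric of positive scalar curvature if the critical exponent of $\Lambda$ is less than $n/2-1$. This holds for $n\ge5$. The pair of pants has area $2\pi$ and its cuffs can be arbitrarily short, so $\Ch(Y)$ can be arbitrarily small, although $\I_1(0)=1$.
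\end{remark}

\section{Examples with Bounded Mean Curvature: Proof of Theorem \ref{Cthm}}\label{soft}

Both families of examples come from the next proposition. A \emph{planar end} is the exterior of a ball in a totally geodesic hyperplane.

\begin{proposition}\label{real}
Let $0<\alpha<m$, $1<p<\infty$ and $\epsilon>0$. There is a hypersurface $Y$ without boundary, consisting of a compact part and finitely many planar ends, and there is $0\le\phi\in C_c^\infty(Y)$, such that $|H|<\alpha+\epsilon$ and
\begin{equation}\label{goal}
\int_Y|\nabla\phi|^p<\Big(\big(\I_p(\alpha)/p\big)^p+\epsilon\Big)\int_Y\phi^p,\qquad
\int_Y|H-\alpha|\phi^p<\epsilon\int_Y\phi^p.
\end{equation}
\end{proposition}

We first show that small half-necks can bring the mean curvature of any closed hypersurface close to $\alpha$. We then choose closed hypersurfaces whose half-necks can be joined in pairs.

\subsection{Opening necks}

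\begin{definition}
A \emph{port} of type $\pm$ is a boundary component of a hypersurface with the following property: some neighborhood of it is the image, normals included, of a collar $\{0\le\ell<\ell_0\}$ of the minimal catenoid $\C(0,\pm d^m/|\Sp^k|)$ under an isometry $g$. Its \emph{position} is $g_*(0,\partial_y)\in S\HH$.
\end{definition}

By the reflection symmetry of the catenoid, two ports of the same type with positions $\omega$ and $\bar\omega$ fit together smoothly, and so do their normals.

\begin{lemma}\label{port}
Suppose a smooth hypersurface has profile $\pm\Gamma+Z$ on every fixed annulus in $\{0<|z|\le c\}$, where $Z$ is smooth and bounded in $C^{2,\gamma}(|z|\le c)$. Let $\epsilon>0$ and $0<\eta<c$. For small $d$, its part $\{|z|<\eta\}$ can be replaced by a piece ending in a port of type $\pm$, on which $|H|\le\sup|\Delta Z|+\epsilon$. The position of the port tends to $(0,\partial_y)$, and the area and normal of the piece behave as in \textup{(P3)}.
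\end{lemma}

\begin{proof}
Let $A$ be the first order Taylor polynomial of $Z$ at $0$. Choose a logarithmic cutoff $0\le\chi\le1$, independent of $d$, which equals $1$ for $|z|\ge\eta/2$ and $0$ for $|z|\le2\eta'$, and for which $|z||\nabla\chi|+|z|^2|\nabla^2\chi|$ is very small. Then $\tilde Z=A+\chi(Z-A)$ satisfies $|\Delta\tilde Z-\chi\Delta Z|\le\epsilon/2$. Use (P2) to replace $Z$ by $\tilde Z$.

On $\{\eta'\le|z|\le2\eta'\}$ the profile is now $\pm\Gamma+A$. By (P2) and (P3), this is also the profile of a suitably placed minimal half-catenoid. Interpolate the two parametrizations with a cutoff on this annulus, and continue with the catenoid down to its waist. The interpolation does not change the profile, so (P1) bounds $H$.
\end{proof}

\begin{lemma}\label{perf}
Let $\Sigma$ be a closed hypersurface with a splitting, and let $\epsilon>0$. For small $d$ there is a compact hypersurface $\Sigma^d$, bounded by ports, with $|H|<\alpha+\epsilon$ and $\int|H-\alpha|<\epsilon$. As $d\to0$, we have the weak convergence
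\[
[\Sigma^d]\to[\Sigma],\qquad d^m\sum_{\text{ports of type }\pm}\delta_{\text{position}}\to f_\pm[\Sigma].
\]
\end{lemma}

\begin{proof}
Take $W^0$ from Lemma \ref{lin}(1) with tolerance $\epsilon'\ll\epsilon$, and form the normal graph of $d^2(W^0+\sum\sigma_i^0G^i)$. Outside the discs $\{|z|<\eta\}$ it has $|H-\alpha|\le\epsilon'+o(1)$, by (P1) and (P2). Near $o_i$ its profile is $\sigma_i^0\Gamma+Z$, where $Z=B_i+W^0+\text{const}$ and $|\Delta Z-\alpha|\le\epsilon'+o(1)$.

Apply Lemma \ref{port} at every $o_i$. The new pieces have total area at most $K\eta^m$, which gives the integral bound for small $\eta$. The first limit follows from (P3). The second holds because each cell has diameter $O(d)$ and $f_\pm\,dA$-measure $(1+o(1))d^m$ in $\Sigma$.
\end{proof}

\subsection{A balanced configuration}
A \emph{weighted hypersurface} is a finite formal sum $\Sigma=\sum w_j\Sigma_j$ of closed hypersurfaces with weights $w_j>0$. Integrals and measures are extended linearly. Weak approximations below take place over a fixed compact subset of $\HH$. For a function $\phi$ on $\HH$, we regard the projection $\nabla^\top\phi$ of its gradient to $N^\perp$ as defined on $S\HH$. Fix $\alpha,p,\epsilon$ as in Proposition \ref{real}.

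\begin{lemma}\label{model}
There are a shell $\mathcal O=\{r_0<r<r_1\}$, a function $0\le\phi\in C_c^\infty(\mathcal O)$ and a finite compactly supported measure $V$ on $S\HH$ such that:
\begin{enumerate}
\item $\int|\nabla^\top\phi|^p\,dV<\big((\I_p(\alpha)/p)^p+\epsilon\big)\int\phi^p\,dV$;
\item $\int(\Div_{N^\perp}X+\alpha\langle X,N\rangle)\,dV=0$ for all vector fields $X$ compactly supported in $\mathcal O$;
\item $V$ is a weak limit of measures $[\Sigma]$ of weighted hypersurfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
The distributions of smooth $1$-periodic functions $\R\to(0,1)$ are weakly dense among probability measures on $[0,1]$. Choose such a function $t_1$ whose distribution $\pi$ nearly attains \eqref{Ip}. Put $\bar D=\int D_\alpha\,d\pi$ and $\Theta=\int t^q\,d\pi$. By cutting off $e^{-\bar D\xi/p}$ slowly, choose $0\le\Phi\in C_c^\infty(0,\xi_1)$ for which
\[
\mathcal Q=\int|\Phi'|^pe^{\bar D\xi}\,d\xi\Big/\int\Phi^pe^{\bar D\xi}\,d\xi
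\]
is close to $(\bar D/p)^p$. For a large integer $j$ and $0\le\xi\le\xi_1$, set $t(\xi)=t_1(j\xi)$, $s=\sqrt{1-t^2}$, and
\[
r(\xi)=j+\int_0^\xi t^2,\qquad
F(\xi)=\exp\int_0^\xi\big((m-t^2)\coth r-\alpha s\big),\qquad
\phi=\Phi\Big(\Theta^{-1}\int_0^\xi t^q\Big).
\]
We regard $\xi$ and $\phi$ as radial functions on $\mathcal O=\{r(0)<r<r(\xi_1)\}$. The set $\{r=r(\xi),\ \langle N,\partial_r\rangle=-s(\xi)\}\subset S\HH$ is an orbit of $O(m+1)$. Let $V_\xi$ be its invariant probability measure, and put $V=\int_0^{\xi_1}FV_\xi\,d\xi$.

On the support of $V$ we have $|\nabla^\top r|=t$, so $|\nabla^\top\phi|^p=\Theta^{-p}t^q|\Phi'|^p$. As $j\to\infty$, the functions $F$ and $\Theta^{-1}\int_0^\xi t^q$ converge uniformly to $e^{\bar D\xi}$ and $\xi$, while $t^q\to\Theta$ weakly. The quotient of the two integrals in (1) therefore tends to $\Theta^{1-p}\mathcal Q$, which is close to $(\bar D/(p\Theta^{1/q}))^p$. This proves (1).

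By rotation invariance it suffices to check (2) for $X=b(\xi)\partial_r$. The integrand is then
\[
t^2\partial_rb+b\big((m-t^2)\coth r-\alpha s\big)=F^{-1}\partial_\xi(bF),
\]
and its integral vanishes.

The weak limits in (3) form a closed convex cone invariant under rotations, so it suffices to obtain each $V_\xi$. On the sphere $\{r=r(\xi)\}$, take smooth functions tending uniformly to zero, whose gradients are bounded and have length tending to $t(\xi)/s(\xi)$ in measure. Smoothed sawtooth functions of the distance to a pole will do. Their radial graphs, with the inward normal, subconverge to a nonzero measure on the orbit. Its rotational average is a multiple of $V_\xi$.
\end{proof}

Call a smooth function $\Xi$ on $S\HH$ \emph{admissible} if it is compactly supported over $\mathcal O$, satisfies $\|\Xi\|_{C^2}\le1$, and is odd under the flip. For a signed measure $\nu$, let $\|\nu\|_*$ be the supremum of $|\int\Xi\,d\nu|$ over admissible $\Xi$. To pair the ports of Lemma \ref{perf}, we need $\|f_\pm[\Sigma]\|_*$ to be small. Property (2) controls only the functions $\Xi$ that are linear in $N$. The next lemma removes the other obstructions at negligible cost in area. It uses $k\ge1$ in an essential way.

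\begin{lemma}\label{balance}
For every $\delta>0$ there is a weighted hypersurface $\Sigma$, with $[\Sigma]$ in any prescribed weak neighborhood of $V$, and a splitting on it such that $\|f_\pm[\Sigma]\|_*<\delta$.
\end{lemma}

\begin{proof}
Write an admissible function as $\Xi=\langle X,N\rangle+\Xi^\perp$, with $\Xi^\perp$ orthogonal to the linear functions on each fiber. The fields $X$ are supported in $\mathcal O$ and bounded in $C^2$. By \eqref{firstvar}, Lemma \ref{model} and equicontinuity, we can choose $[\Sigma]$ so close to $V$ that $\int_\Sigma(H-\alpha)\langle X,N\rangle$ is uniformly small.

Next approximate $(H-\alpha)[\Sigma]$ by point masses and mollify these in their fibers. This approximates the functional $\Xi\mapsto\int_\Sigma(H-\alpha)\Xi^\perp$, uniformly in $\Xi$, by a finite sum of functionals
\[
\Xi\mapsto\int_{S_o\HH}e\,\Xi\,dN,
\]
with $e$ smooth and orthogonal to the linear functions. We cancel each of them with a small, nearly round sphere.

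Solve $(\Delta_{\Sp^m}+m)v=-e$. For small $\eta$, consider the convex hypersurface in $T_o\HH$ parametrized by its inward normal as $N\mapsto-(1+\eta v)N-\eta\nabla v$. Its radii of curvature are the eigenvalues of $I+\eta(\nabla^2v+vI)$. The density of $H\,dA$ with respect to $dN$ is their elementary symmetric function of degree $k$, so
\[
H\,dA=\big(m-k\eta e+O(\eta^2)\big)\,dN.
\]
Shrink this hypersurface by a factor $\lambda$, map it to $\HH$ by $\exp_o$, and give it the weight $(k\eta\lambda^k)^{-1}$. Its weighted area is $O(\lambda/\eta)$. Since $\Xi$ is odd, the constant $m$ contributes nothing, and the weighted integral of $(H-\alpha)\Xi$ is
\[
-\int_{S_o\HH}e\,\Xi\,dN+O(\eta+\lambda/\eta).
\]
Take $\lambda=\eta^2$ small and add these spheres to $\Sigma$. Now $\|(H-\alpha)[\Sigma]\|_*<\delta/2$.

Choose any splitting. Approximate the flip of $f_-[\Sigma]$ by a finite sum $\sum b_l\delta_{\omega_l}$ with $b_l>0$. For each $l$, add a unit sphere whose normal passes through $\omega_l$, with a small weight $\eta'$. On it take a fixed splitting, and add to both $f_+$ and $f_-$ the same bump function of integral $b_l/\eta'$, concentrated near $\omega_l$. Up to arbitrarily small errors, this leaves $[\Sigma]$ and $(H-\alpha)[\Sigma]$ unchanged and replaces $f_-[\Sigma]$ by a flip-invariant measure. Thus $\|f_-[\Sigma]\|_*<\delta/2$, and hence $\|f_+[\Sigma]\|_*<\delta$.
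\end{proof}

\subsection{Matching the ports}

\begin{proof}[Proof of Proposition \ref{real}]
Take $\mathcal O,\phi,V$ from Lemma \ref{model}. Let $\mathcal A\subset\mathcal O$ be a compact shell containing a neighborhood of the support of $\phi$, and let $S\mathcal A$ be the part of $S\HH$ over it. The isometry group of $\HH$ is unimodular. It acts transitively on $S\HH$ with compact stabilizers, commutes with the flip, and preserves the Sasaki metric and its volume $\vol$.

\emph{Step 1: smoothing.} Choose a smooth probability measure $\vartheta$ on the isometry group. Take its support so close to the identity that $g^{-1}\mathcal A\subset\mathcal O$ on it, and that Lemma \ref{model}(1) holds for $\vartheta*V=\int g_*V\,d\vartheta(g)$. For a finite measure $\nu$, the measure $\vartheta*\nu$ has density $\int\mathcal K(\omega,\cdot)\,d\nu$, where $\mathcal K$ is smooth and $\mathcal K(\bar\omega,\bar\omega')=\mathcal K(\omega,\omega')$. For $\omega\in S\mathcal A$, the function $\mathcal K(\omega,\cdot)-\mathcal K(\bar\omega,\cdot)$ is a bounded multiple of an admissible function. Hence, for Borel sets $Q\subset S\mathcal A$,
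\begin{equation}\label{smooth}
|\vartheta*\nu(Q)-\vartheta*\nu(\bar Q)|\le K_1\|\nu\|_*\vol(Q).
\end{equation}

\emph{Step 2: spare ports.} Fix $R$ with $\sup\psi_R<\alpha/2$. In a unit disc of a hyperplane $\Pi$, choose disjoint discs of radius $3Rd$, called \emph{sites}. Assign a type $\pm$ to each, so that there are at least $c_1d^{-m}$ sites of each type. To \emph{activate} a site is to replace it by the normal graph of $\pm d^2G_R$ and apply Lemma \ref{port}. This creates a port at a definite position, keeps $|H|<\alpha$, and at most doubles the area of the site. Sites can be activated independently of each other.

Let $\vartheta_0$ be normalized Haar measure on the compact set of isometries that move the center of the unit disc to within distance $2$ of $\mathcal A$. If $\Pi$ is placed according to $\vartheta_0$, the expected number of sites of either type with position in $Q\subset S\mathcal A$ is at least
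\begin{equation}\label{spare}
c_2d^{-m}\vol(Q).
\end{equation}
Whichever sites are activated, a copy of $\Pi$ has area at most $K_2$ in $\mathcal O$. The constants $K_1,c_2,K_2$ do not depend on $d$ or on the choices below.

\emph{Step 3: counting.} Let $\delta$ be small and take $\Sigma=\sum w_j\Sigma_j$ from Lemma \ref{balance}. Apply Lemma \ref{perf}, with a small tolerance, to every $\Sigma_j$. Fix $d$ so small that the weighted sums $\nu_\pm$ of the port measures in that lemma satisfy $\|\nu_\pm\|_*<\delta$.

Up to isometry there are now finitely many pieces, each with finitely many ports. A port can be moved to any position within distance $\eta$ by moving a collar rigidly and interpolating. As $\eta\to0$ this changes the pieces arbitrarily little in $C^2$. Fix $\eta$ small enough to preserve $|H|<\alpha+\epsilon$. Partition $S\mathcal A$ into finitely many Borel sets of positive volume and diameter less than $\eta$, occurring in pairs $Q\ne\bar Q$.

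For a large integer $J$, place $\lfloor Jw_j\rfloor$ copies of $\Sigma_j^d$ according to $\vartheta$, and $\lfloor2JK_1\delta/c_2\rfloor$ copies of $\Pi$ according to $\vartheta_0$, all independently. By \eqref{smooth}, \eqref{spare} and the law of large numbers, the following hold for every $Q$ and both types, with probability tending to $1$ as $J\to\infty$:
\begin{itemize}
\item the numbers of ports in $Q$ and in $\bar Q$ differ by less than $\frac32JK_1\delta d^{-m}\vol(Q)$;
\item each of $Q$ and $\bar Q$ contains the positions of more than this number of sites.
\end{itemize}
So we can activate sites to make the numbers of ports of each type in $Q$ and $\bar Q$ exactly equal.

\emph{Step 4: gluing.} Pair the ports in $Q$ with those of the same type in $\bar Q$. Move one port of each pair to the flip of the position of the other, and glue. The remaining ports have positions outside $S\mathcal A$, so $\phi$ vanishes near them. To each of these glue a \emph{cap}, that is, a suitably placed hyperplane with one activated site. We obtain a hypersurface $Y$ of the required form with $|H|<\alpha+\epsilon$.

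Define the test function to be $0$ on the caps and $\phi$ on all other pieces. It is smooth and compactly supported. Divide the integrals in \eqref{goal} by $J$. The copies of $\Pi$ contribute $O(\delta)$ to each. By Lemma \ref{perf} and the law of large numbers, the contributions of the other pieces to $\int|\nabla\phi|^p$, $\int\phi^p$ and $\int|H-\alpha|\phi^p$ are as close as we wish to
\[
\int|\nabla^\top\phi|^p\,d(\vartheta*V),\qquad \int\phi^p\,d(\vartheta*V)>0,\qquad 0.
\]
Here the order of choices is $\vartheta$, $\delta$, $\Sigma$, the tolerance, $d$, $\eta$, $J$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
By \eqref{Ip}, $\I_p$ is upper semicontinuous in $\alpha$. Apply Proposition \ref{real} with a slightly smaller value of $\alpha$ and a small tolerance. We obtain $Y$ with $|H|<\alpha$ and a test function $\phi$ with Rayleigh quotient below $(\I_p(\alpha)/p)^p+\epsilon$.

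Far from the support of $\phi$, replace each planar end by the rotation hypersurface \eqref{rot} with
\[
\kappa=\rho^{-m}\int_0^\rho H(\tilde\rho)\tilde\rho^k\,d\tilde\rho,
\]
where $H(\rho)$ increases smoothly from $0$ to $C$ over a compact interval of large radii. Since $0\le\kappa\le C/m<1$, this end is defined for all large $\rho$, and it is conformally compact by \eqref{end}. No component is closed, by \eqref{key}. On some component the Rayleigh quotient of $\phi$ is no larger than on the whole of $Y$.
\end{proof}

\section{Examples with Constant Mean Curvature: Proof of Theorem \ref{B}}\label{exact}

We now attach a separate CMC end to each neck. Cutting along the waists will cost only $\int|H-\alpha|$ in boundary area.

\subsection{A neck with one end}
Let $a,\tau,\sigma$ be as in (P3). Let $\C$ be the part $\{\ell\le\ell_d\}$ of $\C(h,a)$, where $\ell_d>0$ and $\rho(\ell_d)=cd$. It contains the waist and the whole end $\ell\to-\infty$. On $\{\ell\ge0\}$ we use $z=\rho\theta/d$.

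\begin{lemma}\label{neck}
Let $P$ be harmonic and bounded in $C^{2,\gamma}(|z|\le c)$, with $P(0)=0$ and $\nabla P(0)=0$. For small $d$ there is a function $v$ on $\C$ whose normal graph has $H=\alpha$, such that:
\begin{enumerate}
\item $d^{-2}v=P+o(1)$ in $C^{2,\gamma}(c/2\le|z|\le c)$;
\item the metric of the graph is within a factor $1+o(1)$ of that of $\C$;
\item on that annulus, $v$ depends continuously in $C^2$ on $(\sigma,P)\in\R\times C^0$;
\item the end of the graph is smooth and transverse at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi operator is $L=\Delta_\C-m\mu+mka^2\rho^{-2m}$. From \eqref{cat} we obtain, for $b\in\R$,
\begin{equation}\label{power}
\begin{split}
\rho^{2-b}L\rho^b={}&b(b+k-1)+(b-1)(b+m)\mu\rho^2\\
&+(m-b)(b+k)(\tau/\rho)^{2k}-b(2b+k-1)ha\rho^{1-k}.
\end{split}
\end{equation}

\emph{Step 1: a weight.} Let $\chi=\chi(\ell/\tau)$ be a cutoff equal to $0$ for $\ell\le0$ and to $1$ for $\ell\ge\tau$. The cases $b=1$ and $b=-k$ of \eqref{power} give
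\[
\rho^2L(\chi\rho)\le(k+O(\tau))\chi\rho+K\tau^m\rho^{-k},\qquad
\rho^2L\rho^{-k}=(k+O(\tau)-m\mu\rho^2)\rho^{-k}.
\]
Put $w=\chi\rho+2K\tau^m\rho^{-k}$ with this $K$. Since $\rho\le cd$ on the support of $\chi$,
\begin{equation}\label{barrier}
\rho^2Lw\le m(1-\mu\rho^2)w.
\end{equation}
Let $\hat\rho=\min(\rho,1)$. We have $w\le K\hat\rho$ everywhere, and $w\simeq\rho$ for $\ell\ge0$. At scale $\hat\rho$, the catenoid has uniformly bounded geometry and $w$ varies by bounded factors. Using scale-invariant H\"older norms on balls of radius $\hat\rho/10$, set
\[
\|v\|_2=\sup w^{-1}\|v\|_{C^{2,\gamma}},\qquad \|E\|_0=\sup\hat\rho^2w^{-1}\|E\|_{C^\gamma}.
\]
The normal graph of $v$ has mean curvature $\alpha+Lv+\mathcal N(v)$. Because $w\le K\hat\rho$, for small norms we have
\begin{equation}\label{quad}
\|\mathcal N(v)-\mathcal N(\tilde v)\|_0\le K(\|v\|_2+\|\tilde v\|_2)\|v-\tilde v\|_2.
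\end{equation}

\emph{Step 2: the linear equation.} Define $\ell_*<0$ by $\mu\rho(\ell_*)^2=2$. Split functions into a low part, of degrees $0$ and $1$ on $\Sp^k$, and a high part. We claim that for $\|E\|_0<\infty$ the equation $Lv=E$ has a unique solution of finite norm whose high part vanishes at $\ell_d$ and whose low part vanishes at $\ell_*$, and that
\begin{equation}\label{inverse}
\|v\|_2\le K|\log d|\,\|E\|_0.
\end{equation}
Normalize $\|E\|_0=1$. By Schauder estimates it suffices to bound $|v|/w$. On $\{\ell\le\ell_*\}$ the zeroth order coefficient of $L$ is negative, and $Lw\le-\frac12m\mu w$.

On the high part, $-\Delta_{\Sp^k}\ge2m$. Thus $\mathsf n(\ell)=\|v(\ell,\cdot)\|_{L^2(\Sp^k)}$ satisfies $(L-2m\rho^{-2})\mathsf n\ge-K\hat\rho^{-2}w$ wherever it is positive. By \eqref{barrier},
\[
(L-2m\rho^{-2})w\le-m(\rho^{-2}+\mu)w.
\]
For the Dirichlet problem on $[-T,\ell_d]$, evaluation at a maximum of $\mathsf n/w$ gives $\mathsf n\le Kw$. In particular this problem is uniquely solvable. Local elliptic estimates give $|v|\le Kw$ for $\ell\ge\ell_*$, and the maximum principle extends this to $\ell\le\ell_*$. Now let $T\to\infty$. For a homogeneous solution of finite norm, the maximum principle on the end shows that $\mathsf n/w$ attains its supremum in $[\ell_*,\ell_d]$. The same argument then gives $\mathsf n=0$.

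For the component of degree $j\in\{0,1\}$, first solve on $\{\ell\le\ell_*\}$ with the barrier $w$. The solution is unique, and $|v|+|v'|\le Kw$ there. Continue it as a solution of an ODE. Put $\zeta=\int_0^\ell d\ell/\rho$, $\varpi=(k-1)/2$ and $U=\rho^\varpi v$. By \eqref{power} with $b=-\varpi$,
\[
U_{\zeta\zeta}-(j+\varpi)^2U=O\big(\rho^2+(\tau/\rho)^{2k}\big)U+\rho^{2+\varpi}E.
\]
On $[\ell_*,\ell_d]$, equation \eqref{cat} gives $\rho\simeq\tau e^{|\zeta|}$. So this interval has $\zeta$-length $O(|\log d|)$, the coefficient of $U$ on the right has bounded integral, and $\rho^\varpi w\simeq\tau^{m/2}e^{m\zeta/2}$. Since $j+\varpi\le m/2$, variation of constants and Gronwall's inequality give $|U|\le K|\log d|\,\tau^{m/2}e^{m\zeta/2}$. This proves \eqref{inverse}. We denote the solution operator by $L^{-1}$.

\emph{Step 3: the nonlinear equation.} Let $v_0=\chi d^2P(z)$. Since $P=O(|z|^2)$, we have $v_0=O(\rho^2)$ in the scale-invariant norms, and $\|v_0\|_2\le Kd$. On $\{\ell\ge\tau\}$, write $\rho^2L$ in terms of $\rho\partial_\rho$ and $\partial_\theta$. Its coefficients differ from those of $\rho^2\Delta_{\R^m}$ by $O(\rho^2+\tau+(\tau/\rho)^{2k})$. On $\{0\le\ell\le\tau\}$ we have $\rho^2Lv_0=O(\tau^2)$. Since $d^2\le K\tau$, it follows that $\|Lv_0\|_0\le K\tau$.

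By \eqref{quad} and \eqref{inverse}, the map
\[
v_1\mapsto-L^{-1}\big(Lv_0+\mathcal N(v_0+v_1)\big)
\]
is a contraction of $\{\|v_1\|_2\le d\}$. Its fixed point has $\|v_1\|_2\le K\tau|\log d|=o(d)$. Put $v=v_0+v_1$. As $w\simeq d$ on the annulus, (1) follows. The bound $\|v\|_2\le Kd$ gives (2).

If $(\sigma,P)$ converges, with $d$ fixed, the functions $v_1$ subconverge locally in $C^2$. The limit solves the limiting equation with the same conditions at $\ell_*$ and $\ell_d$, and has norm less than $d$. It is therefore the fixed point, which gives (3). Finally $v=O(\rho^{-k})$ on the end, and (4) follows from Lemma \ref{reg}.
\end{proof}

\subsection{Attaching many ends}

\begin{proposition}\label{attach}
Let $0<\alpha<m$ and $\epsilon>0$. Let $\Sigma$ be a closed hypersurface, and let $0\le\phi\in C^1(\Sigma)$ be not identically zero. There is a connected conformally compact hypersurface $Y$ with $H\equiv\alpha$ and
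\[
\Ch(Y)\int_\Sigma\phi\le\int_\Sigma|\nabla\phi|+\int_\Sigma|H-\alpha|\phi+\epsilon.
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ be small and choose a splitting with $f_++f_-\le|H-\alpha|+\delta$. We use the notation of Section \ref{linear}. For a small $\epsilon_0$, let $\mathcal E$ be the set of $E\in C^\gamma(\Sigma_d)$ that vanish on all discs $\{|z|\le c\}$ and have $\|E\|_{C^\gamma}\le\epsilon_0$. It is convex, and compact in $C^0$.

The two parts of Lemma \ref{lin} give $(W,\sigma)$, depending affinely on $E\in\mathcal E$, with
\begin{equation}\label{W}
\Delta W=\alpha-H+E+\sum\sigma_i\psi^i,\qquad |\sigma_i-\sigma_i^0|\le K\epsilon_0,\qquad \|W\|_{C^{2,\gamma}}\le K_{\epsilon_0}.
\end{equation}
Here $K$ is independent of $\epsilon_0$, and we fix $\epsilon_0$ with $K\epsilon_0\le\delta\le\frac12$. Let $Y'$ be the normal graph of $d^2(W+\sum\sigma_iG^i)$ over the complement of the discs $\{|z|<c/2\}$.

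By \eqref{W}, the Euclidean Laplacian of $B_i+W-\frac h2|z|^2$ is $o(1)$ in $C^\gamma(|z|\le c)$. So this function differs by $o(1)$ in $C^{2,\gamma}$ from the harmonic extension of its boundary values. On $\{c/2\le|z|\le c\}$, the hypersurface $Y'$ therefore has profile
\[
\sigma_i\Gamma+\tfrac h2|z|^2+A_i+P_i,
\]
with $A_i$ affine and bounded, and $P_i$ as in Lemma \ref{neck}. Apply that lemma to $(\sigma_i,P_i)$, and move the result by an isometry, depending continuously on $A_i$, that adds $A_i$ to the profile. We get a piece $\C_i$ with $H=\alpha$ and the same profile as $Y'$ on the annulus.

In the normalization \eqref{profile}, the parametrizations of $\C_i$ and $Y'$ differ by $o(1)$ in $C^{2,\gamma}$. Use a fixed linear extension operator to extend their difference to $\{c/2\le|z|\le2c\}$, vanishing near the outer boundary, and add it to the parametrization of $Y'$. Now $Y'$ and $\C_i$ coincide on $\{c/2\le|z|\le c\}$, and together these pieces form a $C^{2,\gamma}$ hypersurface $Y_E$.

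The mean curvature of $Y_E$ is $\alpha$ on each $\C_i$. By (P1), (P2) and \eqref{W}, elsewhere it equals
\[
\alpha+E+\mathcal F(E),\qquad \|\mathcal F(E)\|_{C^\gamma}=o(1)\ \text{ uniformly on }\mathcal E.
\]
The mean curvature is continuous, so $\mathcal F(E)$ vanishes on $\{|z|=c\}$, and we extend it by zero to the discs. For small $d$, the map $-\mathcal F$ sends $\mathcal E$ to itself. It is continuous in $C^0$: uniform convergence in $\mathcal E$ gives $C^2$ convergence of $W$ by interpolation, and then Lemma \ref{neck}(3) applies. Schauder's fixed point theorem gives $E$ for which $Y_E$ has $H\equiv\alpha$. This hypersurface is smooth by elliptic regularity, and conformally compact by Lemma \ref{neck}(4).

Define $\tilde\phi$ on $Y_E$ to be $\phi$ on $Y'$, to be $\phi(z)$ on the part $\{\ell\ge0\}$ of $\C_i$, and to be $0$ on the part $\{\ell<0\}$. On $\{0\le\ell\le\ell_d\}$ we have $|\rho'|\le1+o(1)$. Together with (P3) and Lemma \ref{neck}(2), this gives $\int\tilde\phi=\int_\Sigma\phi+o(1)$, and shows that the integral of $|\nabla\tilde\phi|$ off the waists is at most $\int_\Sigma|\nabla\phi|+o(1)$.

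The $i$-th waist has area $(1+o(1))|\sigma_i|d^m$. The jumps therefore contribute at most
\[
(1+\delta)\,d^m\sum_i\phi(o_i)+o(1)=(1+\delta)\int_\Sigma(f_++f_-)\phi+o(1)
\]
to the total variation of $\tilde\phi$. By the coarea formula, the total variation is at least $\Ch(Y_E)\int\tilde\phi$. Take $\delta$ and then $d$ small, and let $Y$ be a component of $Y_E$ with least Cheeger constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{pto1}, choose $p>1$ with $\I_p(\alpha)<\I_1(\alpha)+\epsilon/2$. Take $Y$ and $\phi$ from Proposition \ref{real} with a small tolerance $\epsilon'$. Cut each planar end along a large sphere and close it with a smooth immersed disc, with no condition on its mean curvature. This gives a closed hypersurface $\Sigma$ containing the support of $\phi$. By H\"older's inequality and \eqref{goal},
\[
\int_\Sigma|\nabla\phi^p|+\int_\Sigma|H-\alpha|\phi^p\le\Big(\big(\I_p(\alpha)^p+p^p\epsilon'\big)^{1/p}+\epsilon'\Big)\int_\Sigma\phi^p.
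\]
Proposition \ref{attach}, applied to $\phi^p$, completes the proof.
\end{proof}

\begin{remark}
For $\alpha\ge2$ the examples are easy to describe, and Section \ref{soft} is not needed. Apply Proposition \ref{attach} to a geodesic sphere of large radius $r$, with $\phi=1$. The result is a sphere with many ends attached, whose Cheeger constant is at most $(k+1)\coth r-\alpha+\epsilon$.
\end{remark}

\section{Appendix}

\begin{lemma}\label{reg}
Suppose that the normal graph of $v$ over an end of $\C(h,a)$ has $H=mh$, and that $v=O(\rho^{-k})$ in $C^{2,\gamma}$ on unit balls. Then the graph extends smoothly to the sphere at infinity and meets it transversely.
\end{lemma}

\begin{proof}
By interior estimates, all covariant derivatives of $v$ are $O(\rho^{-k})$. We claim the same for $v_J=X_1\cdots X_Jv$, where the $X_i$ are rotation fields of $\Sp^k$. Argue by induction on $J$. The equation is rotation invariant, so $L_vv_J=O(\rho^{-2k})$, where the linearization $L_v$ is asymptotic to $L$. Also $v_J=O(\rho^{1-k})$ is bounded, because $|X_i|\le K\rho$. By \eqref{power}, $L_v\rho^b\le-K^{-1}\rho^b$ near infinity for $b=-k$ and $b=\frac12$. The maximum principle gives $|v_J|\le K\rho^{-k}+\eta\rho^{1/2}$ for every $\eta>0$. Letting $\eta\to0$ and applying interior estimates proves the claim.

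Put $x=1/\rho$. From now on, $O(x^b)$ includes the same bound for all derivatives in $x\partial_x$ and $\partial_\theta$. Thus $v=O(x^k)$. The metric of the catenoid is
\[
x^{-2}\Big(\frac{dx^2}{\mu+x^2-2hax^m-a^2x^{2m}}+g_{\Sp^k}\Big),
\]
and its principal curvatures are polynomials in $x$. So the equation has the form
\[
(x\partial_x+1)(x\partial_x-m)v=x\mathcal Lv+\mathcal N_0(v).
\]
Here $\mathcal L$ is linear and $\mathcal N_0$ is at least quadratic in the derivatives of $v$ in $x\partial_x$ and $\partial_\theta$ of order at most two. Both are smooth up to $x=0$.

The right side is $O(x^m)$, since $2k\ge m$. Integrating in $x$ gives $v=O(x^{m-1/2})$. The right side is then $O(x^{m+1/2})$, so $v=v_{(m)}(\theta)x^m+O(x^{m+1/2})$. Each repetition gains one power of $x$. No logarithms appear, because there is no indicial root greater than $m$. Hence $v$ is smooth up to $x=0$, and $v=O(x^2)$.

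In the hyperboloid model, let $\mathbf X$ be the position vector of the catenoid. The graph is $\mathbf X\cosh v+N\sinh v$, and $x\mathbf X$ and $xN$ are smooth up to $x=0$. Its image in the Poincar\'e ball is therefore smooth up to $x=0$, with the same first order jet there as the catenoid. By \eqref{end}, it is an immersion transverse to the boundary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} L.-F. Cheung and P.-F. Leung, \emph{Eigenvalue estimates for submanifolds with bounded mean curvature in the hyperbolic space}, Math. Z. 236 (2001), 525--530.

\bibitem{dCD} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{DM} F. Du and J. Mao, \emph{Estimates for the first eigenvalue of the drifting Laplace and the $p$-Laplace operators on submanifolds with bounded mean curvature in the hyperbolic space}, J. Math. Anal. Appl. 456 (2017).

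\bibitem{FP} S. Fakhi and F. Pacard, \emph{Existence result for minimal hypersurfaces with a non-zero finite number of planar ends}, Manuscripta Math. 103 (2000).

\bibitem{GL} G. Gigante and P. Leopardi, \emph{Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces}, Discrete Comput. Geom. 57 (2017); arXiv:1510.05236.

\bibitem{GQ} C. Guillarmou and J. Qing, \emph{Spectral characterization of Poincar\'e--Einstein manifolds with infinity of positive Yamabe type}, Int. Math. Res. Not. (2010).

\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot, \emph{The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity}, Comm. Math. Phys. 374 (2020); arXiv:1909.04902.

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem{Kap} N. Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. 106 (2017).

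\bibitem{Lee} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995).

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. 9 (2001), 169--237.

\bibitem{Na} S. Nayatani, \emph{Patterson--Sullivan measure and conformally flat metrics}, Math. Z. 225 (1997).

\bibitem{P} S. P\'erez-Ayala, \emph{Sharp spectral bounds for the $p$-Laplacian and polyharmonic operators on asymptotically hyperbolic manifolds}, arXiv:2604.25144.

\bibitem{PT1} S. P\'erez-Ayala and A. J. Tyrrell, \emph{First eigenvalue estimates for asymptotically hyperbolic manifolds and their submanifolds}, arXiv:2404.07365.

\bibitem{PT2} S. P\'erez-Ayala and A. J. Tyrrell, \emph{Holography and Cheeger constant of asymptotically CMC submanifolds}, arXiv:2503.12703.

\end{thebibliography}

\end{document}
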